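\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\C}{\mathbb C}
\newcommand{\Gb}{\overline\Gamma}

\title[Bounded solutions of complex Hessian equations]{The Liouville theorem for bounded solutions of complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every bounded maximal $m$-subharmonic function on $\C^n$ is constant. This removes the gradient bound from the Liouville theorem of Dinew and Ko{\l}odziej, and no continuity is assumed. The proof rests on a new monotonicity inequality, which also holds for $(m-1)$-subharmonic supersolutions. As applications, we obtain Liouville theorems for the equation $\sigma_m+\sigma_{m-1}=0$ and for every equation whose admissible set lies between two consecutive G\r{a}rding cones.
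\end{abstract}

\maketitle

\section{Introduction}

The complex Hessian equations interpolate between the Laplace equation and the complex Monge-Amp\`ere equation. Their solution on compact K\"ahler manifolds was first obtained through a Liouville theorem on $\C^n$, and the same route has since been followed for many other equations in complex geometry.

For a real function $u$ on a domain in $\C^n$, write $u''=(u_{i\bar j})$ for its complex Hessian. Let $\sigma_m$ be the $m$-th elementary symmetric function of the eigenvalues, and let $\Gamma_m$ be the cone of Hermitian matrices on which $\sigma_1,\dots,\sigma_m$ are positive. We study the equation
\begin{equation}\label{eq}
\sigma_m(u'')=0,\qquad u''\in\Gb_m .
\end{equation}
By the work of B{\l}ocki \cite{Bl}, it makes sense for every locally bounded $m$-subharmonic function, and its solutions are the \emph{maximal} ones. For $m=1$ and $m=n$, a bounded entire solution is harmonic or plurisubharmonic, and hence constant. For $1<m<n$, neither classical argument applies. There are nonconstant bounded $m$-subharmonic functions on $\C^n$, and solutions of \eqref{eq} satisfy no Harnack inequality and may be discontinuous.

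Dinew and Ko{\l}odziej \cite{DK} proved that a bounded entire solution of \eqref{eq} \emph{with bounded gradient} is constant. Combining this with the second order estimate of Hou-Ma-Wu \cite{HMW}, they solved the complex Hessian equation on compact K\"ahler manifolds. Their theorem was extended to $(n-1)$-plurisubharmonic functions by Tosatti-Weinkove \cite{TW} and to general symmetric convex cones by Sz\'ekelyhidi \cite{Sz}, again under a gradient bound. In their solution of the critical LYZ equation, Fu, Yau and Zhang \cite{FYZ} treated the inhomogeneous equation $\sigma_m+\sigma_{m-1}=0$, assuming bounds on both the gradient and the Laplacian. Most recently, Fang-Ma-Wu \cite{FMW} characterized the admissible sets for which all bounded and \emph{globally H\"older continuous} entire solutions are constant. For recent proofs of the gradient estimate by other methods, see \cite{CL,GS}.

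All these Liouville theorems assume a modulus of continuity on the whole space. To our knowledge, it has remained open since \cite{DK} whether boundedness alone suffices for \eqref{eq}. In this paper we show that it does.

\begin{theorem}\label{main}
Let $1\le m\le n$. Every bounded maximal $m$-subharmonic function on $\C^n$ is constant.
\end{theorem}

We deduce this from a local estimate, which holds for a larger class of functions. Throughout, $C^{1,1}$ means that the gradient is locally Lipschitz, $B_r$ is the open ball of radius $r$ about the origin, and $H_k(u)$ is the $k$-th Hessian measure of $u$.

\begin{definition}\label{weak}
Let $2\le m\le n$. A locally bounded $(m-1)$-subharmonic function $u$ on $\Omega\subset\C^n$ is a \emph{weak supersolution of $\sigma_m=0$} if, on each ball $B\Subset\Omega$, it is the decreasing limit of $(m-1)$-subharmonic functions $v_j\in C^{1,1}(B)$ such that
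\[
\limsup_{j\to\infty}\int\chi\,\sigma_m(v_j'')\le0\qquad\text{for all } 0\le\chi\in C_c^\infty(B).
\]
\end{definition}

Locally bounded maximal $m$-subharmonic functions belong to this class. So do all $C^2$ functions with $u''\in\Gb_{m-1}$ and $\sigma_m(u'')\le0$.

\begin{theorem}\label{decay}
Let $2\le m\le n$ and $R\ge64$. If $u$ is a bounded weak supersolution of $\sigma_m=0$ on $B_R$, then
\begin{equation}\label{decayeq}
H_{m-1}(u)(B_1)\le \frac{C(n)}{\sqrt{\log R}}\Bigl(\osc_{B_R}u\Bigr)^{m-1}.
\end{equation}
Moreover, a weak supersolution on $\C^n$ is constant if $\osc_{B_R}u=o\bigl((\log R)^{1/(2m-2)}\bigr)$ as $R\to\infty$.
\end{theorem}

We now outline the proof. The argument of \cite{DK} takes a limit of translates of $u$ which is independent of one variable. Without a modulus of continuity, the set where $u$ is close to its infimum may become thinner and thinner, and such a limit may lose all information. We use an integral argument instead. We show that locally, in the sense of distributions,
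\begin{equation}\label{repintro}
\sigma_m(v'')=\sum_{i,j}\partial_j\partial_{\bar i}\Bigl(X_{i\bar j}-\frac{\tr X}{m-1}\,\delta_{ij}\Bigr)\qquad\text{with } X\ge0 .
\end{equation}
This is the structure needed for a monotonicity inequality of Lelong-Skoda type \cite{Sk}, with the exponent $2(n-m+1)$. For $m=2$ one can take $X=\frac12(v_iv_{\bar j})$. For $m\ge3$, the corresponding current $dv\wedge d^cv\wedge(dd^cv)^{m-2}$ need not have the required form, because $v''$ has negative eigenvalues.

To construct $X$ we use the elementary identity
\begin{equation}\label{lift}
\sigma_k(\lambda,t)=\sigma_k(\lambda)+t\,\sigma_{k-1}(\lambda)
\end{equation}
which Fu, Yau and Zhang \cite{FYZ} used to turn their inhomogeneous equation into the homogeneous equation $\sigma_k=0$ in one more variable. If $\sigma_k(A)=0$, then the restriction of $A$ to the hyperplane orthogonal to any eigenvector satisfies their equation, with $t$ the corresponding eigenvalue. On $\partial\Gamma_k$ this forces the linearization of $\sigma_{k+2}$ to have exactly the form in \eqref{repintro} (Lemma \ref{key}). We therefore add a parameter and join $v$ to a plurisubharmonic function by a family of $(m-2)$-subharmonic envelopes. Their Hessians lie in $\partial\Gamma_{m-2}$ off the contact sets, and $X$ is obtained by integrating over the parameter.

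These envelopes are of the rooftop type used by Darvas-Rubinstein \cite{DR}, who relate them by a Legendre transform to geodesics of K\"ahler potentials. Their use here was suggested by the convexity of Donaldson-type functionals along such geodesics \cite{FLW}. We do not use results from either paper.

We give two applications. The first uses \eqref{lift} to add a variable, as in \cite{FYZ}. For $t=1$, it removes the gradient bound, the Laplacian bound and the viscosity hypothesis from the Liouville theorems of \cite{FYZ}.

\begin{corollary}\label{cor1}
Let $2\le m\le n$ and $t\ge0$. Let $u$ be a bounded weak solution of $\sigma_m(u'')+t\sigma_{m-1}(u'')=0$ on $\C^n$, in the sense that $u+t|z_{n+1}|^2$ is $m$-subharmonic on $\C^{n+1}$ and its $m$-th Hessian measure vanishes. Then $u$ is constant.
\end{corollary}

The second requires neither convexity nor symmetry of the equation.

\begin{corollary}\label{cor2}
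Let $2\le m\le n$, and let $\mathcal A$ be a closed set of Hermitian matrices with $\Gamma_m\subset\mathcal A\subset\Gb_{m-1}$. Then every bounded continuous viscosity solution of $u''\in\partial\mathcal A$ on $\C^n$ is constant.
\end{corollary}

The paper is organized as follows. Section 2 contains the algebraic lemma and some facts about Hessian operators and envelopes. In Section 3 we construct $X$. In Section 4 we prove the monotonicity inequality and the main theorems. Section 5 contains the applications and two examples, and Section 6 lists two remaining questions.

\section{Preliminaries}

The letter $C$ denotes constants depending only on $n$, and integrals over subsets of $\C^n$ are taken with respect to Lebesgue measure. For Hermitian $n\times n$ matrices, put $\langle A,B\rangle=\tr AB$. The Newton tensors $T_j(A)$ are defined by
\[
\frac{d}{ds}\Big|_{s=0}\sigma_{j+1}(A+sB)=\langle T_j(A),B\rangle .
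\]
If $A$ is diagonal with eigenvalues $\lambda$, then $T_j(A)$ is diagonal with entries $\sigma_j(\lambda|i)$, where $(\lambda|i)$ means that $\lambda_i$ is omitted. In particular $\tr T_j=(n-j)\sigma_j$. We set $\sigma_0=1$.

We use the following standard facts, which go back to G\r{a}rding \cite{Ga}. The set $\Gamma_k$ is an open convex cone containing the positive definite matrices, and $\sigma_k=0$ on $\partial\Gamma_k$. We have
\begin{equation}\label{garding}
\langle T_{k-1}(A),B\rangle\ge0\qquad\text{for } A,B\in\Gb_k ,
\end{equation}
and in particular $T_{k-1}(A)\ge0$. If $A\in\Gb_{k-1}\setminus\Gamma_k$, then $\sigma_k(A)\le0$. Finally, if $\operatorname{diag}(A,t)\in\Gb_k$ in dimension $n+1$, then $A\in\Gb_{k-1}$.

The next lemma is the algebraic core of the paper.

\begin{lemma}\label{key}
Let $1\le k\le n-2$ and $A\in\partial\Gamma_k$. Put $Y(A)=A^2T_{k-1}(A)$. Then $Y(A)\ge0$ and
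\begin{equation}\label{key1}
T_{k+1}(A)=Y(A)-\frac{\tr Y(A)}{k+1}\,I .
\end{equation}
Moreover, for every Hermitian $B$ with operator norm $\|B\|$,
\begin{equation}\label{key2}
|\langle T_k(A),B\rangle|\le \sqrt n\,\|B\|\,\bigl(\tr Y(A)\bigr)^{1/2}\sigma_{k-1}(A)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $A$ is diagonal. Then $Y=Y(A)$ has entries $\lambda_i^2\sigma_{k-1}(\lambda|i)\ge0$. By \eqref{lift}, the equation $\sigma_k(\lambda)=0$ reads
\begin{equation}\label{hyper}
\sigma_k(\lambda|i)+\lambda_i\sigma_{k-1}(\lambda|i)=0\qquad\text{for each } i .
\end{equation}
Using \eqref{lift} once more, we obtain
\[
\sigma_{k+1}(\lambda|i)=\sigma_{k+1}(\lambda)-\lambda_i\sigma_k(\lambda|i)=\sigma_{k+1}(\lambda)+\lambda_i^2\sigma_{k-1}(\lambda|i).
\]
Summing over $i$ gives $\tr Y=-(k+1)\sigma_{k+1}(\lambda)$, and \eqref{key1} follows. By \eqref{hyper},
\[
|\langle T_k(A),B\rangle|\le\|B\|\sum_i|\lambda_i|\,\sigma_{k-1}(\lambda|i)\le\|B\|(\tr Y)^{1/2}(\tr T_{k-1}(A))^{1/2},
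\]
which gives \eqref{key2}.
\end{proof}

Next we recall how to integrate by parts.

\begin{lemma}\label{parts}
Let $0\le j\le n-1$, and let all functions below be of class $C^{1,1}$.
\begin{enumerate}[(i)]
\item If $\phi$ or $\psi$ has compact support, then $\int\phi\,\langle T_j(v''),\psi''\rangle=\int\psi\,\langle T_j(v''),\phi''\rangle$.
\item If $v-\tilde v$ has compact support, then $\int\langle T_j(v'')-T_j(\tilde v''),\psi''\rangle=0$.
\item If $v_l\to v$ locally uniformly with uniformly bounded second derivatives, then $T_j(v_l'')\to T_j(v'')$ weakly-$*$ in $L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\langle T_j(v''),\psi''\rangle$ is a constant multiple of the density of $dd^c\psi\wedge(dd^cv)^j\wedge(dd^c|z|^2)^{n-j-1}$. For smooth functions, (i) is Stokes' theorem. The general case follows by mollification, since the second derivatives then converge almost everywhere and stay locally bounded. For (ii), apply (i) to $v$ and $\tilde v$ with a cutoff function $\phi$ equal to $1$ near the support of $v-\tilde v$. Statement (iii) follows by induction from $(dd^cv)^j=dd^c\bigl(v\,(dd^cv)^{j-1}\bigr)$.
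\end{proof}

A subharmonic function $u\not\equiv-\infty$ is \emph{$k$-subharmonic} if the complex Hessians of its standard mollifications lie in $\Gb_k$. For $u\in C^{1,1}$ this means that $u''\in\Gb_k$ almost everywhere. The class is a convex cone. It is closed under maxima and under upper semicontinuous regularizations of locally bounded suprema. A $k$-subharmonic function $u$ is \emph{maximal} if every $k$-subharmonic function which is at most $u$ outside a compact set is at most $u$ everywhere.

\begin{theorem}[B{\l}ocki \cite{Bl}]\label{blocki}
Every locally bounded $k$-subharmonic function $u$ has a Hessian measure $H_k(u)\ge0$, with density $\sigma_k(u'')$ when $u\in C^{1,1}$. If locally bounded $k$-subharmonic functions $u_j$ decrease to $u$, then $H_k(u_j)\to H_k(u)$ weakly. The function $u$ is maximal if and only if $H_k(u)=0$.
\end{theorem}

We call a continuous function $f$ on $\C^n$ \emph{$M$-semiconcave} if
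\[
f(z+h)+f(z-h)-2f(z)\le M|h|^2\qquad\text{for all } z,h.
\]
The following lemma is proved by the translation argument of Bedford-Taylor \cite{BT}.

\begin{lemma}\label{env}
Let $f$ be $M$-semiconcave on $\C^n$, $M\ge0$, and suppose that $f$ has a $k$-subharmonic minorant. Let $P$ be the supremum of all such minorants. Then $P$ is $k$-subharmonic and of class $C^{1,1}$, with $\|D^2P\|\le2nM$. Moreover, $P''\in\partial\Gamma_k$ almost everywhere on $\{P<f\}$.
\end{lemma}

\begin{proof}
Since $f$ is continuous, the upper semicontinuous regularization of $P$ is a minorant, so $P$ is $k$-subharmonic. The function $\frac12\bigl(P(\cdot+h)+P(\cdot-h)\bigr)-\frac M2|h|^2$ is also a $k$-subharmonic minorant of $f$, so it is at most $P$. Hence the real Hessian satisfies $D^2P\le M$ as a distribution. Since $\Delta P\ge0$, we also have $D^2P\ge-(2n-1)M$.

Let $z_0\in\{P<f\}$ be a point where $P$ is twice differentiable, with second order Taylor polynomial $Q$. Suppose that $P''(z_0)\in\Gamma_k$. Choose $\epsilon>0$ so that $Q''-\epsilon I\in\Gamma_k$. For small $\rho$, the function $\tilde Q=Q-\epsilon|z-z_0|^2+\epsilon\rho^2/2$ is smaller than $f$ in $B_\rho(z_0)$ and smaller than $P$ near $\partial B_\rho(z_0)$. Replacing $P$ by $\max(P,\tilde Q)$ in this ball gives a minorant which exceeds $P$ at $z_0$. This is a contradiction.
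\end{proof}

Finally, we fix a way to extend functions from the unit ball. Let $g=8|z|^2-4$. Let $\mu:\mathbb R\to[0,\infty)$ be smooth and convex, with $\mu(t)=0$ for $t\le-1$ and $\mu(t)=t$ for $t\ge1$. For $v\in C^{1,1}(B_1)$ with $-1\le v\le0$, define
\[
\mathcal Gv=g+\mu(v-g)\ \text{ in } B_1,\qquad \mathcal Gv=g\ \text{ outside } B_1 .
\]
Then $\mathcal Gv\ge g$ everywhere, $\mathcal Gv=g$ outside $B_{4/5}$, and $\mathcal Gv=v$ in $B_{1/2}$. In particular $\mathcal Gv$ has bounded second derivatives on $\C^n$. Since $0\le\mu'\le1$ and $\mu''\ge0$, the function $\mathcal Gv$ is $k$-subharmonic whenever $v$ is, and
\begin{equation}\label{diff}
0\le\mathcal G0-\mathcal Gv\le|v|\qquad\text{in } B_1 .
\end{equation}

We need two inequalities of Chern-Levine-Nirenberg type.

\begin{lemma}\label{cln}
\begin{enumerate}[(i)]
\item Let $w\in C^{1,1}(\C^n)$ be $k$-subharmonic, with $w\ge g$ and $w=g$ outside $B_{4/5}$. Let $h\in C^{1,1}(B_1)$ be $k$-subharmonic, with $-1\le h\le0$. Then
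\[
\int_{B_1}|h|\,\sigma_k(w'')\le C\int_{B_1}|h| .
\]
\item If $P\in C^{1,1}(B_{2r})$ is $k$-subharmonic and $-1\le P\le0$, then $\int_{B_r}\sigma_k(P'')\le Cr^{2n-2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_s=g+s(w-g)$ for $0\le s\le1$. By Lemma \ref{parts}(i) and \eqref{garding},
\[
\frac{d}{ds}\int_{B_1}(-h)\,\sigma_k(w_s'')=-\int_{B_1}(w-g)\,\langle T_{k-1}(w_s''),h''\rangle\le0 .
\]
Since $\sigma_k(g'')$ is constant, this proves (i). For (ii), rescale so that $2r=1$, and apply (i) with $w=\mathcal GP$ and $h=-1$.
\end{proof}

\section{A representation of the Hessian operator}

From now on $2\le m\le n$ and $q=n-m+1\ge1$. The following proposition makes \eqref{repintro} precise. It assumes nothing about the sign of $\sigma_m(v'')$.

\begin{proposition}\label{rep}
Let $v\in C^{1,1}(B_1)$ be $(m-1)$-subharmonic, with $-1\le v\le0$. There is a bounded measurable field $X$ of nonnegative Hermitian matrices on $B_{1/2}$ with the following properties.
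\begin{enumerate}[(i)]
\item For every $\chi\in C_c^\infty(B_{1/2})$,
\[
\int\chi\,\sigma_m(v'')=\int\Bigl\langle X-\frac{\tr X}{m-1}I,\ \chi''\Bigr\rangle .
\]
\item $\displaystyle\int_{B_{1/2}}\tr X\le C\int_{B_1}|v|$.
\item For $0<r\le1/4$,
\[
\int_{B_{r/2}}\sigma_{m-1}(v'')\le Cr^{q}\Bigl(\int_{B_r}\tr X\Bigr)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<r\le1/4$, fix $0\le\zeta_r\in C_c^\infty(B_r)$ with $\zeta_r=1$ on $B_{r/2}$, $|D\zeta_r|\le C/r$ and $|D^2\zeta_r|\le C/r^2$.

\medskip
\noindent\textbf{Case 1: $m=2$.} Put $X_{i\bar j}=\frac12v_iv_{\bar j}$. For smooth $v$, a direct computation gives
\[
\sum_{i,j}\partial_j\partial_{\bar i}(v_iv_{\bar j})-\sum_{i,j}\partial_j\partial_{\bar j}(v_iv_{\bar i})=2\sigma_2(v''),
\]
and (i) follows by mollification. Let $\eta\in C_c^\infty(B_1)$ be a nonnegative cutoff function equal to $1$ on $B_{1/2}$. We have $\sigma_1((v^2)'')=2v\,\sigma_1(v'')+4\tr X$, where $-1\le v\le0$ and $\sigma_1(v'')\ge0$. Hence
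\[
4\int\eta\tr X\le\int\eta\,\sigma_1\bigl((v^2+2v)''\bigr)=\int(v^2+2v)\,\sigma_1(\eta'')\le C\int_{B_1}|v| .
\]
This proves (ii). For (iii), integrate by parts once:
\[
\int\zeta_r\,\sigma_1(v'')\le\frac Cr\int_{B_r}|Dv|\le Cr^{n-1}\Bigl(\int_{B_r}\tr X\Bigr)^{1/2}.
\]

\medskip
\noindent\textbf{Case 2: $m\ge3$.} Put $k=m-2\ge1$, $u_0=\mathcal G0$ and $u_1=\mathcal Gv$. The function $u_0$ is smooth and plurisubharmonic, and it vanishes on $B_{1/2}$. We have $0\le u_0-u_1\le1$, and $u_0=u_1=g$ outside $B_{4/5}$.

\smallskip
\emph{Step 1: the family of envelopes.} For $c\ge0$, let $P_c$ be the largest $k$-subharmonic minorant on $\C^n$ of
\[
f_c=\min(u_1+c,\,u_0).
\]
The functions $f_c$ are $M$-semiconcave with $M$ independent of $c$. By Lemma \ref{env}, the second derivatives of $P_c$ are bounded uniformly in $c$. This bound depends on $v$, and it will not enter the final estimates. Clearly
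\[
u_1\le P_c\le u_0,\qquad P_0=u_1,\qquad P_1=u_0 ,
\]
so $P_c=g$ outside $B_{4/5}$. For $h>0$ we have $P_c\le P_{c+h}\le P_c+h$. Since $f_c$ is concave in $c$ and the $k$-subharmonic functions form a convex set, $P_c$ is concave in $c$. Its right derivative $\dot P_c$ therefore exists everywhere and takes values in $[0,1]$. Put
\[
\theta_c=1-\dot P_c\in[0,1],\qquad D_c=\{P_c<f_c\}\subset B_1 .
\]
We record three facts.
\begin{enumerate}[(a)]
\item On $\{P_c=u_0\}$ we have $\theta_c=1$, because $P_c\le P_{c+h}\le u_0$. Also $P_c''=u_0''$ almost everywhere on this set.
\item For almost every $c>0$, we have $\theta_c=0$ almost everywhere on $\{P_c=u_1+c\}$. Indeed, on this set
\[
P_c-h\le P_{c-h}\le u_1+c-h=P_c-h\qquad(0<h<c),
\]
so the left derivative is $1$. For each $z$, the left and right derivatives agree for all but countably many $c$. The claim follows from Fubini's theorem.
\item $P_c''\in\partial\Gamma_k$ almost everywhere on $D_c$, by Lemma \ref{env}.
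\end{enumerate}

\smallskip
\emph{Step 2: differentiation along the family.} Let $j\in\{m-1,m\}$, and let $\chi$ be any smooth function on $\C^n$. We claim that
\begin{equation}\label{master}
\begin{aligned}
\int\chi\,\bigl(\sigma_j(u_1'')-\sigma_j(u_0'')\bigr)
={}&\int_0^1\!\!\int_{D_c}\theta_c\,\langle T_{j-1}(P_c''),\chi''\rangle\,dc\\
&-\int_0^1\!\!\int_{\{P_c<u_0\}}\langle T_{j-1}(u_0''),\chi''\rangle\,dc .
\end{aligned}
\end{equation}
Define $F(c)=\int\chi\,\bigl(\sigma_j(P_c'')-\sigma_j(u_0'')\bigr)$. The left side of \eqref{master} is $F(0)-F(1)$. Since $P_{c+h}-P_c$ has compact support, Lemma \ref{parts}(i) gives
\[
F(c+h)-F(c)=\int_0^1\!\!\int(P_{c+h}-P_c)\,\bigl\langle T_{j-1}\bigl((1-s)P_c''+sP_{c+h}''\bigr),\chi''\bigr\rangle\,ds .
\]
In particular $F$ is Lipschitz. As $h\downarrow0$, the quotients $(P_{c+h}-P_c)/h$ converge to $\dot P_c$ in $L^1$ by dominated convergence. The Newton tensors converge weakly-$*$ by Lemma \ref{parts}(iii). Thus the right derivative of $F$ is
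\[
F'(c)=\int\dot P_c\,\langle T_{j-1}(P_c''),\chi''\rangle .
\]
By Lemma \ref{parts}(ii), the integral of $\langle T_{j-1}(P_c'')-T_{j-1}(u_0''),\chi''\rangle$ is zero. Subtracting it, we obtain
\[
F'(c)=\int\bigl\langle T_{j-1}(u_0'')-\theta_c\,T_{j-1}(P_c''),\ \chi''\bigr\rangle .
\]
By (a), the integrand vanishes almost everywhere on $\{P_c=u_0\}$. The set $\{P_c<u_0\}$ consists of $D_c$ and a subset of $\{P_c=u_1+c\}$. So by (b), for almost every $c$,
\[
F'(c)=\int_{\{P_c<u_0\}}\langle T_{j-1}(u_0''),\chi''\rangle-\int_{D_c}\theta_c\,\langle T_{j-1}(P_c''),\chi''\rangle .
\]
Integrating over $[0,1]$ proves \eqref{master}.

\smallskip
\emph{Step 3: the field $X$.} With $Y$ as in Lemma \ref{key}, define
\[
X=\int_0^1\mathbf 1_{D_c}\,\theta_c\,Y(P_c'')\,dc .
\]
It is bounded and supported in $\overline B_1$, and it is nonnegative by (c). Since $k+1=m-1$, formulas \eqref{master} and \eqref{key1} give
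\begin{equation}\label{masterm}
\begin{aligned}
\int\chi\,\bigl(\sigma_m(u_1'')-\sigma_m(u_0'')\bigr)
={}&\int\Bigl\langle X-\frac{\tr X}{m-1}I,\chi''\Bigr\rangle\\
&-\int_0^1\!\!\int_{\{P_c<u_0\}}\langle T_{m-1}(u_0''),\chi''\rangle\,dc .
\end{aligned}
\end{equation}
On $B_{1/2}$ we have $u_0=0$ and $u_1=v$. This proves (i).

For (ii), take $\chi=-|z|^2$ in \eqref{masterm}. The first term on the right becomes $\frac q{m-1}\int\tr X$. The second term, including its sign, is nonnegative because $u_0$ is plurisubharmonic. Put $u_s=(1-s)u_0+su_1$. By Lemma \ref{parts}(i), the left side equals
\[
\int_0^1\!\!\int(u_0-u_1)\tr T_{m-1}(u_s'')\,ds=q\int_0^1\!\!\int(u_0-u_1)\,\sigma_{m-1}(u_s'')\,ds .
\]
The functions $u_s$ and $v$ are $(m-1)$-subharmonic. Hence \eqref{diff} and Lemma \ref{cln}(i) yield
\[
\int\tr X\le(m-1)\int_0^1\!\!\int_{B_1}|v|\,\sigma_{m-1}(u_s'')\,ds\le C\int_{B_1}|v| .
\]

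For (iii), apply \eqref{master} with $j=m-1=k+1$ and $\chi=\zeta_r$. Since $k\ge1$, we have $T_k(u_0'')=0$ on $B_r$. By (c), \eqref{key2} and the Cauchy-Schwarz inequality,
\[
\begin{aligned}
\int\zeta_r\,\sigma_{m-1}(v'')&=\int_0^1\!\!\int_{D_c}\theta_c\,\langle T_k(P_c''),\zeta_r''\rangle\,dc\\
&\le\frac C{r^2}\Bigl(\int_{B_r}\tr X\Bigr)^{1/2}\Bigl(\int_0^1\!\!\int_{B_r}\sigma_{k-1}(P_c'')\,dc\Bigr)^{1/2}.
\end{aligned}
\]
On $B_{2r}\subset B_{1/2}$ we have $-1\le v\le P_c\le0$. Therefore
\[
\int_{B_r}\sigma_{k-1}(P_c'')\le Cr^{2n-2k+2}=Cr^{2q+4}.
\]
This is Lemma \ref{cln}(ii) if $k\ge2$, and it is trivial if $k=1$. Since $\sigma_{m-1}(v'')\ge0$, statement (iii) follows.
\end{proof}

\section{The monotonicity inequality and the proof of the main theorems}

The important point in the next estimate is that the constants do not depend on $r$.

\begin{proposition}\label{mono}
There are constants $C_1,C_2>0$ depending only on $n$, and for each $0<r\le1/4$ a function $0\le\chi_r\in C_c^\infty(B_{1/2})$, such that every $v$ as in Proposition \ref{rep} satisfies
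\begin{equation}\label{monoeq}
\Bigl(r^{-2q}\int_{B_{r/2}}\sigma_{m-1}(v'')\Bigr)^2\le C_1\int\chi_r\,\sigma_m(v'')+C_2\int_{B_1}|v| .
\end{equation}
\end{proposition}

\begin{proof}
On $B_{1/2}$, put $s=|z|^2+r^2$ and
\[
w=\int_s^2\tau^{-q}\,d\tau>0 .
\]
Then $-w_{i\bar j}=s^{-q}\bigl(\delta_{ij}-q\,\bar z_iz_j/s\bigr)$. As $n-q=m-1$, we obtain
\[
-w''\le s^{-q}I,\qquad \tr(-w'')=s^{-q}\Bigl(m-1+\frac{q\,r^2}{s}\Bigr).
\]
Let $X\ge0$ be given by Proposition \ref{rep}. It follows that
\begin{equation}\label{pointwise}
\Bigl\langle X-\frac{\tr X}{m-1}I,\ w''\Bigr\rangle\ge\frac{\tr X}{m-1}\tr(-w'')-s^{-q}\tr X=\frac{q}{m-1}\,\frac{r^2}{s^{q+1}}\,\tr X .
\end{equation}
The right side is nonnegative, and on $B_r$ it is at least $C^{-1}r^{-2q}\tr X$.

Fix a nonnegative $\eta\in C_c^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/3}$, and put $\chi_r=\eta w$. Outside $B_{1/3}$ we have $\|\chi_r''\|\le C$, uniformly in $r$. By Proposition \ref{rep}(i) and \eqref{pointwise},
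\[
\int\chi_r\,\sigma_m(v'')\ge C^{-1}r^{-2q}\int_{B_r}\tr X-C\int_{B_{1/2}}\tr X .
\]
Now \eqref{monoeq} follows from Proposition \ref{rep}(ii) and (iii).
\end{proof}

The induction on $m$ requires the following observation.

\begin{lemma}\label{maxweak}
For $2\le m\le n$, a locally bounded $m$-subharmonic function $u$ with $H_m(u)=0$ is a weak supersolution of $\sigma_m=0$.
\end{lemma}

\begin{proof}
The standard mollifications of $u$ are $m$-subharmonic, hence $(m-1)$-subharmonic, and they decrease to $u$. By Theorem \ref{blocki}, their $m$-th Hessian measures converge weakly to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
We first prove \eqref{decayeq}. By homogeneity we may assume that $\osc_{B_R}u=1$. For $\rho<R$, put $S(\rho)=\max_{\overline B_\rho}u$. Let $L$ be the largest integer with $8\cdot4^L<R$. Then $L\ge C^{-1}\log R$. Since $S$ is nondecreasing and has oscillation at most $1$, one of the radii $\rho=8\cdot4^l$ with $0\le l<L$ satisfies
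\[
S(4\rho)-S(\rho)\le 1/L .
\]
Choose $y\in\overline B_\rho$ with $u(y)=S(\rho)$. The function $S(4\rho)-u$ is nonnegative and superharmonic on $B_{4\rho}$, and $B_\rho\subset B_{2\rho}(y)\subset B_{4\rho}$. By the mean value inequality on $B_{2\rho}(y)$, the function
\[
v(z)=u(\rho z)-S(4\rho)
\]
satisfies
\begin{equation}\label{small}
-1\le v\le0\ \text{ on } B_4,\qquad \int_{B_1}|v|\le\frac C{\log R}.
\end{equation}

The function $v$ is a weak supersolution on $B_4$. Let $v_j\downarrow v$ be the functions given by Definition \ref{weak} on $B_2$. By compactness, $\epsilon_j=\max\bigl(0,\max_{\overline B_1}v_j\bigr)$ tends to $0$. We apply Proposition \ref{mono} to $(v_j-\epsilon_j)/(1+\epsilon_j)$, with $r=2/\rho\le1/4$, and let $j\to\infty$. The first term on the right of \eqref{monoeq} has nonpositive upper limit. By Theorem \ref{blocki}, the mass of the open ball $B_{1/\rho}$ is lower semicontinuous along this sequence. Hence, by \eqref{small},
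\[
\Bigl(\rho^{2q}\,H_{m-1}(v)(B_{1/\rho})\Bigr)^2\le C\int_{B_1}|v|\le\frac C{\log R}.
\]
By scaling, $\rho^{2q}H_{m-1}(v)(B_{1/\rho})=H_{m-1}(u)(B_1)$. This proves \eqref{decayeq}.

Now let $u$ be a weak supersolution on $\C^n$ with $\osc_{B_R}u=o\bigl((\log R)^{1/(2m-2)}\bigr)$. Applying \eqref{decayeq} to the translates of $u$ and letting $R\to\infty$, we find that
\[
H_{m-1}(u)=0\qquad\text{on } \C^n .
\]
We conclude by induction on $m$. If $m=2$, then $u$ is harmonic and has sublinear growth, so it is constant. If $m\ge3$, then $u$ is a weak supersolution of $\sigma_{m-1}=0$ by Lemma \ref{maxweak}. It also satisfies the growth condition for $m-1$, which is weaker. Hence $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m=1$ this is the classical Liouville theorem. For $m\ge2$, Theorem \ref{blocki} gives $H_m(u)=0$, and the result follows from Lemma \ref{maxweak} and Theorem \ref{decay}.
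\end{proof}

\section{Examples: inhomogeneous equations and viscosity solutions}

In this section we prove the two corollaries by verifying Definition \ref{weak}. The estimate \eqref{decayeq} therefore holds in both settings as well.

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $u_\epsilon$ be the standard mollifications of $u$ on $\C^n$. The functions $u_\epsilon+t|z_{n+1}|^2$ are averages of translates of $u+t|z_{n+1}|^2$, so they are $m$-subharmonic on $\C^{n+1}$. Hence $u_\epsilon''\in\Gb_{m-1}$. It follows that $u$ is $(m-1)$-subharmonic and that $u_\epsilon\downarrow u$. By \eqref{lift} and Theorem \ref{blocki} in $\C^{n+1}$,
\[
\sigma_m(u_\epsilon'')+t\,\sigma_{m-1}(u_\epsilon'')\to0\qquad\text{weakly}.
\]
The second term is nonnegative. Thus $u$ is a weak supersolution of $\sigma_m=0$, and Theorem \ref{decay} applies.
\end{proof}

A continuous function $u$ is a \emph{viscosity solution} of $u''\in\partial\mathcal A$ if the following two conditions hold at every point. Each $C^2$ function touching $u$ from above has complex Hessian in $\mathcal A$. No $C^2$ function touching $u$ from below has complex Hessian in the interior of $\mathcal A$.

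\begin{lemma}\label{visc}
Let $u$ be continuous and $(m-1)$-subharmonic on $\Omega$. Suppose that no $C^2$ function touching $u$ from below has complex Hessian in $\Gamma_m$ at the point of contact. Then $u$ is a weak supersolution of $\sigma_m=0$.
\end{lemma}

\begin{proof}
Let $B\Subset B'\Subset\Omega$ be balls with centre $z_0$. Choose $a>0$ and $b$ so that $G=a|z-z_0|-b$ is smaller than $u$ near $\overline B$ and larger than $u$ near $\partial B'$. Put $\hat u=\max(u,G)$ in $B'$ and $\hat u=G$ elsewhere. Then $\hat u$ is $(m-1)$-subharmonic and uniformly continuous on $\C^n$. The inf-convolutions
\[
f_\delta(z)=\min_y\bigl\{\hat u(y)+|z-y|^2/\delta\bigr\}
\]
are semiconcave and satisfy $\hat u-\epsilon_\delta\le f_\delta\le\hat u$, where $\epsilon_\delta\to0$. The minimizing points satisfy $|y-z|^2\le\delta\epsilon_\delta$. Let $v_\delta$ be the largest $(m-1)$-subharmonic minorant of $f_\delta$. Then $\hat u-\epsilon_\delta\le v_\delta\le\hat u$, and $v_\delta\in C^{1,1}$ by Lemma \ref{env}.

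We claim that $v_\delta''\notin\Gamma_m$ almost everywhere in $B$ when $\delta$ is small. On $\{v_\delta<f_\delta\}$ this holds because $v_\delta''\in\partial\Gamma_{m-1}$. Let $z\in B$ be a point where $v_\delta=f_\delta$ and $v_\delta$ is twice differentiable, and let $y$ be a minimizing point for $z$. For small $h$,
\[
v_\delta(z+h)\le u(y+h)+|z-y|^2/\delta ,
\]
with equality at $h=0$. For each $\epsilon>0$, a quadratic polynomial with complex Hessian $v_\delta''(z)-\epsilon I$ therefore touches $u$ from below at $y$. Since $\Gamma_m$ is open, the claim follows.

Consequently $\sigma_m(v_\delta'')\le0$ almost everywhere in $B$. The convergence $v_\delta\to u$ is uniform on $B$, so it becomes decreasing after we pass to a subsequence and add small constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Every $C^2$ function touching $u$ from above has complex Hessian in $\Gb_{m-1}$. For continuous functions, this is equivalent to being $(m-1)$-subharmonic \cite[Lemma 3.7]{Lu}. The open set $\Gamma_m$ lies in the interior of $\mathcal A$, so Lemma \ref{visc} applies. The conclusion follows from Theorem \ref{decay}.
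\end{proof}

For instance, the cone $\{A:(\tr A)I-A\ge0\}$ lies between $\Gamma_2$ and $\Gb_1$. Corollary \ref{cor2} thus removes the gradient bound from the Liouville theorem for $(n-1)$-plurisubharmonic functions \cite{TW}, in its viscosity form.

We close this section with two examples which show the limits of the results.

\begin{example}\label{ex1}
For $m\ge2$, every locally bounded subharmonic function of $z_1$ alone solves \eqref{eq}. Such functions may be discontinuous, so Theorem \ref{main} cannot be derived from an interior continuity estimate. The entire solution $\log(1+|z_1|^2)$ shows that logarithmic growth cannot be allowed.
\end{example}

\begin{example}
In Theorem \ref{decay}, and in Corollary \ref{cor2}, the index $m-1$ cannot be lowered to $m-2$. For $m\ge3$, put $z'=(z_1,\dots,z_{m-1})$ and
\[
u=-(1+|z'|^2)^{-1/(m-2)} .
\]
The eigenvalues of $u''$ form a positive multiple of $(1,\dots,1,\tau,0,\dots,0)$, where $1$ occurs $m-2$ times and $\tau>-1/(m-2)$. Thus $u$ is smooth, bounded, nonconstant and $(m-2)$-subharmonic, and $\sigma_m(u'')=0$. It solves $u''\in\partial\mathcal A$ for the set $\mathcal A\subset\Gb_{m-2}$ of matrices whose upper left block of size $m-1$, which we call $A'$, satisfies the following condition, after $\mathcal A$ is intersected with $\Gb_{m-2}$:
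\[
\mathcal A=\Gb_m\cup\bigl\{A\in\Gb_{m-2}:\ A=\operatorname{diag}(A',0)\bigr\}.
\]
Indeed, this closed set contains every $u''(z)$, and its interior is $\Gamma_m$. Here the equation is understood in the classical sense.
\end{example}

\section{Further discussion on the Liouville theorem}

Theorem \ref{decay} allows growth of order $o\bigl((\log R)^{1/(2m-2)}\bigr)$, while Example \ref{ex1} has growth of order $\log R$. We have not determined the optimal rate.

\begin{question}
Let $1<m<n$. Is every maximal $m$-subharmonic function on $\C^n$ with $\osc_{B_R}u=o(\log R)$ constant?
\end{question}

Our proof uses the divergence structure of $\sigma_m$. It does not cover all the admissible sets which Sz\'ekelyhidi \cite{Sz} and Fang-Ma-Wu \cite{FMW} treat under a global Lipschitz or H\"older bound.

\begin{question}
Does the Liouville theorem hold for bounded continuous solutions when the admissible set is a symmetric convex cone which does not lie between two consecutive G\r{a}rding cones?
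\end{question}

\end{document}
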